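\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{color}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{{\color{blue}\textsc{Step #1.}}}

\begin{document}

\title[Inner distance and removable sets in Carnot groups]
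{Inner distance and removable sets\\ of finite area in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Euclidean spaces of dimension at least two, deleting a closed totally
disconnected set of finite codimension-one Hausdorff measure leaves the inner
distance unchanged. We determine all Carnot groups with this property: they are
those in which the brackets of the horizontal generators satisfy a nontrivial
linear relation. In these groups it is enough that the set contain no
rectifiable curve. In every other group, and in particular in the first
Heisenberg group, we construct a compact totally disconnected set of finite
codimension-one measure whose complement is not quasiconvex.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the extent to which a thin closed set can obstruct curves.
The \emph{inner distance} of an open subset $\Omega$ of a geodesic space $(X,d)$ is
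\[
d_\Omega(p,q)\coloneqq\inf\big\{\ell(\gamma)\,:\,\gamma\text{ is a curve in }
\Omega\text{ from }p\text{ to }q\big\}\in[0,\infty],
\]
where $\ell$ stands for length. The set $\Omega$ is \emph{quasiconvex} if
$d_\Omega\leq Cd$ on $\Omega$ for some constant $C$, and a closed set $E$ is
\emph{metrically removable} if $d_{X\setminus E}=d$ on $X\setminus E$.

In $\R^n$, $n\geq2$, Hakobyan and Herron \cite{HH} proved that closed
$\H^{n-1}$-null sets have quasiconvex complement, whereas compact totally
disconnected sets of dimension $n-1$ need not. The critical case was settled by
Kalmykov, Kovalev and Rajala \cite{KKR}: closed totally disconnected sets of
finite $\H^{n-1}$-measure are metrically removable. Building on this,
Lu\v{c}i\'c, Pasqualetto and Rajala \cite{LPR} obtained the sharp bound
\begin{equation}\label{eq:LPR}
d_\Omega(p,q)\leq|p-q|+\H^1(E)
\end{equation}
for planar domains with $\H^1(\partial\Omega)<\infty$, where $E$ is the union of
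the nondegenerate components of $\partial\Omega$. The mechanism behind these
results is planar. A curve that runs into an obstacle can follow the boundary of
a neighbourhood of it, and higher dimensions can be reached by slicing with planes.

In the first Heisenberg group, which has Hausdorff dimension four, Herron,
Lukyanenko and Tyson \cite{HLT} proved the counterparts of both results of
\cite{HH}. Closed $\H^3$-null sets have quasiconvex complement, and some compact
totally disconnected set of dimension three does not. This leaves the critical
case of positive and finite measure, which we solve here in every Carnot group.

Throughout, $\G\neq\R$ is a Carnot group with Lie algebra
$V_1\oplus V_2\oplus\dots\oplus V_s$, rank $m=\dim V_1\geq2$ and homogeneous
dimension $Q$. Balls, lengths and Hausdorff measures refer to its
Carnot--Carath\'eodory distance $d$. We call $\G$ \emph{free in degree two} if
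the bracket $\Lambda^2V_1\to V_2$ is injective, that is, if
$\dim V_2=m(m-1)/2$. Our main result is the following dichotomy:

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[$\rm i)$] Suppose that $\G$ is not free in degree two. Let $U\subset\G$ be
open and let $E\subset U$ be a relatively closed set whose $\H^{Q-1}$-measure is
locally finite in $U$. If $E$ contains no nonconstant rectifiable curve, then
\[
d_{U\setminus E}(p,q)=d_U(p,q)\quad\text{ for every }p,q\in U\setminus E.
\]
\item[$\rm ii)$] Suppose that $\G$ is free in degree two. Then there is a
constant $C$ with the following property. For every $L>0$, some compact totally
disconnected set $E\subset B(0,2)\setminus\overline B(0,1)$ with
$\H^{Q-1}(E)\leq C$ meets every curve of length at most $L$ that joins
$\overline B(0,1)$ to $\G\setminus B(0,2)$.
\end{itemize}
\end{theorem}

Item i) applies to $\R^n$ and to the Heisenberg groups $\mathbb H^n$ for
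$n\geq2$, and to every nontrivial direct product. It also applies where there are
no planes to slice with. An example is the first quaternionic Heisenberg group,
in which $m=4$, $\dim V_2=3$, and no two independent horizontal vectors commute.

Item ii) applies to every nonabelian group of rank two, such as $\mathbb H^1$ and
the Engel group, and to every free Carnot group of step at least two. In these
groups no bound on $d_\Omega(p,q)$ in terms of $d(p,q)$ and
$\H^{Q-1}(\partial\Omega)$ can hold, even when $\partial\Omega$ is totally
disconnected, in contrast with \eqref{eq:LPR}. The obstruction is not
topological, since the complement of a closed totally disconnected subset of $\G$
is connected \cite[Chapter IV]{HW}.

From Theorem \ref{thm:main} we deduce the characterization announced in the abstract:

\begin{theorem}\label{thm:equiv}
The following conditions on $\G$ are equivalent:
\begin{itemize}
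\item[$\rm a)$] $\dim V_2<m(m-1)/2$.
\item[$\rm b)$] Every closed totally disconnected set of finite
$\H^{Q-1}$-measure is metrically removable.
\item[$\rm c)$] Every compact totally disconnected set of finite
$\H^{Q-1}$-measure has quasiconvex complement.
\item[$\rm d)$] If $E$ is a set as in $\rm c)$, then each $p\in E$ is the
endpoint of a rectifiable curve $\gamma\colon[0,1]\to\G$ with
$\gamma([0,1))\cap E=\emptyset$.
\end{itemize}
\end{theorem}

For item i) of Theorem \ref{thm:main} we do not construct any curves. A relation
among the brackets turns the singular part of the derivative of the inner
distance into a vector measure on $E$ whose divergence is again a measure, and
such objects are made of curves by a theorem of Smirnov \cite{Smirnov}. The link
between these relations and two-dimensional currents in Carnot groups appears in
the work of Williams \cite{Williams}. For item ii) we use winding passages, as do
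the examples in \cite{HH,HLT}. The new point is that the area of their walls can
be bounded independently of how long and how numerous the passages are. This is
achieved by a corrugation in the spirit of convex integration \cite{Gromov}.

\begin{rem}
We treat only Carnot groups, and not general sub-Riemannian manifolds. Nor do we
address sets of merely $\sigma$-finite measure, about which a question is raised
in \cite{LPR}.
\end{rem}

Section \ref{sec:aux} fixes the notation and contains a few general lemmas. In
Section \ref{sec:barriers} we build, in groups that are free in degree two,
barriers of bounded area that consist of arbitrarily small pieces. Theorems
\ref{thm:main} and \ref{thm:equiv} are proved in Section \ref{sec:proof}.

\section{Auxiliary results}\label{sec:aux}
We refer to \cite{BLU} for the basic theory of Carnot groups. We identify $\G$
with its Lie algebra, and thus with $\R^n$, through exponential coordinates
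$\xi_1,\dots,\xi_n$. The distance $d$ is proper, geodesic and left-invariant. It
induces the Euclidean topology and is homogeneous with respect to the dilations
$D_r$. The Lebesgue measure $\L^n$ is invariant under left and right
translations, and $\L^n(B(p,r))$ is a constant multiple of $r^Q$. The letter $C$
denotes constants that depend only on $\G$.

Fix an orthonormal basis $X_1,\dots,X_m$ of $V_1$, regarded as left-invariant
vector fields. These fields have zero Euclidean divergence. For a scalar
distribution $f$ and an $\R^m$-valued distribution $F$ we write
\[
\nabla f\coloneqq(X_1f,\dots,X_mf),\qquad\dive F\coloneqq\sum_{i=1}^mX_iF_i.
\]
A curve is Lipschitz with respect to $d$ exactly when it is absolutely continuous
and $\gamma'=\sum_ih_iX_i(\gamma)$ for a bounded function $h$. Its speed is then
$|h|$. If $f$ is smooth, then $\Lip(f|_{B(q,r)})\to|\nabla f(q)|$ as $r\to0$.

The next fact is well known, see \cite{GN}:

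\begin{lemma}\label{lem:lip}
A bounded measurable function $u$ on an open set $U\subset\G$ agrees almost
everywhere with a locally $1$-Lipschitz function if and only if its
distributional gradient is a function with $|\nabla u|\leq1$ almost everywhere in $U$.
\end{lemma}

The following lemma is proved by the covering argument of Painlev\'e's theorem.

\begin{lemma}\label{lem:div}
Let $U\subset\G$ be open and let $E\subset U$ be relatively closed, with locally
finite $\H^{Q-1}$-measure. Suppose that $F\in L^\infty(U;\R^m)$ and
$h\in L^\infty(U)$ satisfy $\dive F=h$ in $U\setminus E$. Then the distribution
$\dive F-h$ is a signed Radon measure on $U$, and
\[
|\dive F-h|\leq C\,\|F\|_{L^\infty(U)}\,\H^{Q-1}|_E.
\]
\end{lemma}
\begin{proof}
Fix $\varphi\in C_c^\infty(U)$ and set $K\coloneqq E\cap\spt\,\varphi$. Given
$\delta>0$, cover $K$ by finitely many balls $B(p_j,r_j)$ with $r_j<\delta$ and
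$\sum_jr_j^{Q-1}\leq C\,\H^{Q-1}(K)+\delta$. Take
$\theta\in C_c^\infty(B(0,2))$ with $0\leq\theta\leq1$ and $\theta=1$ on
$B(0,1)$, and define
\[
\chi_\delta(q)\coloneqq\prod_j\Big(1-\theta\big(D_{1/r_j}(p_j^{-1}q)\big)\Big).
\]
Then $\int|\nabla\chi_\delta|\leq C\sum_jr_j^{Q-1}$ and
$\int|1-\chi_\delta|\leq C\delta\sum_jr_j^{Q-1}$. Since
$\chi_\delta\varphi\in C_c^\infty(U\setminus E)$, we have
\[
-\int\chi_\delta\,(F\cdot\nabla\varphi+h\varphi)=\int\varphi\,F\cdot\nabla\chi_\delta.
\]
Letting $\delta\to0$ we get
$|\langle\dive F-h,\varphi\rangle|\leq
C\|F\|_\infty\|\varphi\|_\infty\H^{Q-1}(E\cap\spt\,\varphi)$.
So $\dive F-h$ is a measure and the asserted inequality holds on open sets. It
extends to Borel sets by outer regularity.
\end{proof}

We will use Smirnov's decomposition theorem \cite[Theorems A and C]{Smirnov} in
this form:

\begin{theorem}\label{thm:smirnov}
Let $\mathbf T$ be a compactly supported finite $\R^n$-valued measure on $\R^n$
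whose Euclidean divergence is a finite measure. Then there is a measure $\pi$ on
the space of Lipschitz curves $\gamma\colon[0,1]\to\R^n$ such that
\[
\int\psi\cdot{\rm d}\mathbf T=\iint_0^1\psi(\gamma)\cdot\gamma'\,{\rm d}t\,{\rm d}\pi,
\qquad
\int\varphi\,{\rm d}|\mathbf T|=\iint_0^1\varphi(\gamma)\,|\gamma'|\,{\rm d}t\,{\rm d}\pi
\]
for all bounded Borel $\psi\colon\R^n\to\R^n$ and $\varphi\colon\R^n\to\R$.
\end{theorem}

\begin{lemma}\label{lem:curve}
Let $T=(T_1,\dots,T_m)$ be a nonzero $\R^m$-valued Radon measure on an open set
$U\subset\G$. If $\dive\,T$ is a Radon measure on $U$, then the support of $T$
contains a nonconstant rectifiable curve.
\end{lemma}
\begin{proof}
After multiplying by a cut-off function, we may assume that $T$ has compact
support. Let $\mathbf T$ be the $\R^n$-valued measure obtained by multiplying the
vector field $X_i$ by the measure $T_i$ and summing over $i$. It is nonzero, and
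its Euclidean divergence is $\dive\,T$. Write $\mathbf T=\tau|\mathbf T|$, where
$\tau$ is a horizontal Borel vector field of Euclidean norm one, and let $\pi$ be
given by Theorem \ref{thm:smirnov}.

Comparing the two identities for $\psi=\tau$ and $\varphi=1$, we see that
$\pi$-almost every curve satisfies $\gamma'=|\gamma'|\,\tau(\gamma)$ almost
everywhere. Hence it is Lipschitz with respect to $d$. Taking as $\varphi$ the
indicator of the complement of $\spt\,T$, we see that $\pi$-almost every curve is
locally constant on the open set $\{t:\gamma(t)\notin\spt\,T\}$. Such a curve is
either constant or contained in $\spt\,T$. As $\mathbf T\neq0$, the nonconstant
curves have positive $\pi$-measure.
\end{proof}

We also need a version of Eilenberg's coarea inequality, whose short proof we include.

\begin{lemma}\label{lem:coarea}
Let $K\subset\G$ be compact. Let $\psi\colon\G\to\R$ and
$b\colon\G\to[0,\infty)$ be continuous functions such that
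$\lim_{r\to0}\Lip(\psi|_{B(q,r)})\leq b(q)$ for every $q\in K$. Then there is a
Borel function $M\colon\R\to[0,\infty]$ with
\[
\H^{Q-1}\big(K\cap\psi^{-1}(t)\big)\leq M(t)\quad\text{ for every }t\in\R,
\qquad\int_\R M\leq C\int_Kb.
\]
\end{lemma}
\begin{proof}
For $r=1/k$, take a maximal $r$-separated set $\{p_j\}\subset K$, and let
$N_r(t)$ be the number of indices $j$ with $t\in\psi(B(p_j,r))$. By compactness,
$\Lip(\psi|_{B(p_j,r)})\leq b(p_j)+o(1)$ as $r\to0$, uniformly in $j$. The balls
$B(p_j,r/2)$ are disjoint, so
\[
\int_\R r^{Q-1}N_r(t)\,{\rm d}t\leq2r^Q\sum_j\big(b(p_j)+o(1)\big)\leq C\int_Kb+o(1).
\]
The balls counted by $N_r(t)$ cover $K\cap\psi^{-1}(t)$. By Fatou's lemma, the
function $M\coloneqq C\liminf_{r\to0}r^{Q-1}N_r$ has the required properties.
\end{proof}

Applying the lemma to $\psi=d(0,\cdot)$ we find a sphere of finite measure. By
dilation,
\begin{equation}\label{eq:sphere}
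\H^{Q-1}\big(\{q:d(0,q)=r\}\big)\leq Cr^{Q-1}\quad\text{ for every }r>0.
\end{equation}

We say that a set is \emph{$\eta$-fine} if it is the union of finitely many
pairwise disjoint compact sets, its \emph{pieces}, each of diameter at most $\eta$.
Compact subsets of $\eta$-fine sets are $\eta$-fine.

\begin{lemma}\label{lem:fine}
Let $A$ be $\eta$-fine and let $\eta'>\eta$. If $\beta>0$ is small enough, then
the closed $\beta$-neighbourhood of $A$ is $\eta'$-fine, and so is $A\cup A'$ for
every $\beta$-fine set $A'$.
\end{lemma}
\begin{proof}
Take $2\beta$ smaller than $\eta'-\eta$ and than the distance between any two
pieces of $A$. The first claim is then clear. Each piece of $A'$ meets at most
one piece of $A$. If it meets one, we attach it to that piece, and otherwise we
keep it as a piece of its own.
\end{proof}

\section{Area estimates for fine barriers}\label{sec:barriers}
In this section $\G$ is free in degree two.

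\begin{definition}
A compact set $F\subset B(0,2)\setminus\overline B(0,1)$ is an
\emph{$L$-barrier} if it meets every curve of length at most $L$ that joins
$\overline B(0,1)$ to $\G\setminus B(0,2)$.
\end{definition}

Our goal is to find $\eta$-fine $L$-barriers whose measure is bounded
independently of $\eta$ and $L$. The next lemma is the only place where freeness
enters. By a \emph{horizontal linear function} we mean a linear function of the
$V_1$-component. Its gradient is a constant vector, and every vector of $\R^m$
arises in this way. Weak convergence of measures is understood in duality with
$C_c(\G)$.

\begin{lemma}\label{lem:pair}
Let $x,y$ be linearly independent horizontal linear functions. Then there are
smooth functions $S_k,T_k$ on $\G$ such that, as $k\to\infty$:
\begin{itemize}
\item[$\rm i)$] $S_k-y\to0$ and $T_k-x\to0$ uniformly, and
$\nabla T_k\to\nabla x$ in $L^1_{\rm loc}$.
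\item[$\rm ii)$] $|\nabla S_k|\,\L^n\to|\nabla y|\,\L^n$ weakly.
\item[$\rm iii)$] $|\nabla S_k|\,|\nabla T_k|\to0$ in $L^1_{\rm loc}$.
\end{itemize}
\end{lemma}
\begin{proof}
\step{1} Since the bracket is injective on $\Lambda^2V_1$, there is a linear
functional $\lambda\neq0$ on $V_2$ such that
\[
\lambda([A,B])=y(A)\,x(B)-x(A)\,y(B)\quad\text{ for every }A,B\in V_1.
\]
Denote by $q_j$ the $V_j$-component of $q\in\G$ and set
$z_0(q)\coloneqq\lambda(q_2)$. For $X\in V_1$, the Baker--Campbell--Hausdorff
formula gives $(q\exp(tX))_2=q_2+\frac t2[q_1,X]$. Thus
$\nabla z_0=\frac12(y\nabla x-x\nabla y)$. Fix $c\in\R$. The function
$\zeta\coloneqq z_0+\frac12xy-cx$ satisfies
\begin{equation}\label{eq:zeta}
\nabla\zeta=(y-c)\,\nabla x.
\end{equation}
Complete $y,z_0$ to a system $(y,z_0,w)$ of linear coordinates in which $x$ is
one of the components of $w$. The change from $(y,z_0,w)$ to $(y,\zeta,w)$ is a
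shear, so $\L^n=c_0\,{\rm d}y\,{\rm d}\zeta\,{\rm d}w$ for a constant $c_0$
independent of $c$. Let $\mu^c$ be the measure
$c_0\,{\rm d}\zeta\,{\rm d}w=c_0\,{\rm d}z_0\,{\rm d}w$ on the hyperplane
$\{y=c\}$. Then $\L^n=\int\mu^c\,{\rm d}c$.\\
\step{2} We now corrugate this hyperplane. Given $\kappa>0$, choose a smooth
$1$-periodic function $\sigma\colon\R\to[-1,1]$ with mean zero and
$\kappa'\coloneqq\int_0^1(1-\sigma^2)\leq\kappa$. Let $\Lambda$ be a periodic
primitive of $\sigma$ with $|\Lambda|\leq1$. Take $\beta\in C_c^\infty(-3,3)$
with $0\leq\beta\leq1$ and $\beta=1$ on $[-2,2]$. Take also a smooth
nondecreasing function $\Theta$ that equals $0$ on $(-\infty,-1]$ and $1$ on
$[1,\infty)$. For $\delta\in(0,1)$ put $\hat\zeta\coloneqq\delta^{-3/2}\zeta$ and
\[
f\coloneqq y-c-\delta\,\sigma(\hat\zeta),\qquad
H^c\coloneqq\Theta(f/\delta^2),\qquad
P^c\coloneqq\sqrt\delta\,\beta\Big(\frac{y-c}\delta\Big)\Lambda(\hat\zeta).
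\]
By \eqref{eq:zeta} we have
\[
\nabla P^c=\beta\Big(\frac{y-c}\delta\Big)\frac{y-c}\delta\,\sigma(\hat\zeta)\,\nabla x
+\frac1{\sqrt\delta}\,\beta'\Big(\frac{y-c}\delta\Big)\Lambda(\hat\zeta)\,\nabla y.
\]
This is $O(\delta^{-1/2})$ and vanishes outside $\{|y-c|<3\delta\}$. Hence
$P^c\to0$ uniformly and $\nabla P^c\to0$ in $L^1_{\rm loc}$ as $\delta\to0$.

The function $H^c$ equals $0$ on $\{y\leq c-2\delta\}$ and $1$ on
$\{y\geq c+2\delta\}$, and its gradient is supported in $\{|f|\leq\delta^2\}$. On
the latter set we have $|y-c|\leq2\delta$ and
$(y-c)/\delta=\sigma(\hat\zeta)+O(\delta)$. Therefore, uniformly on this set,
\begin{equation}\label{eq:onwall}
\begin{split}
\nabla f&=\nabla y-\delta^{-1/2}(y-c)\,\sigma'(\hat\zeta)\,\nabla x
=\nabla y+O(\sqrt\delta),\\
\nabla x-\nabla P^c&=\big(1-\sigma(\hat\zeta)^2\big)\nabla x+O(\delta).
\end{split}
\end{equation}
The change from $(y,\zeta,w)$ to $(f,\zeta,w)$ is another shear. Thus, for
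$\varphi\in C_c(\G)$ and for a continuous $1$-periodic function $b$, integrating
first in $f$ and using the uniform continuity of $\varphi$ gives
\[
\int\varphi\,b(\hat\zeta)\,\delta^{-2}\,\Theta'(f/\delta^2)\,{\rm d}\L^n
=\int\varphi\,b(\hat\zeta)\,{\rm d}\mu^c+o(1)
\longrightarrow\int_0^1b\cdot\int\varphi\,{\rm d}\mu^c.
\]
Together with \eqref{eq:onwall}, this yields the weak limits
\begin{equation}\label{eq:onewall}
|\nabla H^c|\,\L^n\to|\nabla y|\,\mu^c,\qquad
|\nabla x-\nabla P^c|\,|\nabla H^c|\,\L^n\to\kappa'\,|\nabla x|\,|\nabla y|\,\mu^c
\end{equation}
as $\delta\to0$.\\
\step{3} Given $h>6\delta$, define
\[
S\coloneqq h\sum_{j\geq1}H^{jh}+h\sum_{j\leq0}(H^{jh}-1),\qquad
T\coloneqq x-\sum_{j\in\Z}P^{jh}.
\]
The slabs $\{|y-jh|\leq3\delta\}$ are pairwise disjoint, so the sums are locally
finite, $|S-y|\leq2h$ and $|T-x|\leq\sqrt\delta$. Set
$\mu_h\coloneqq h\sum_j\mu^{jh}$. If $\delta\to0$ with $h$ and $\sigma$ fixed,
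then $\nabla T\to\nabla x$ in $L^1_{\rm loc}$, and \eqref{eq:onewall} gives
\[
|\nabla S|\,\L^n\to|\nabla y|\,\mu_h,\qquad
|\nabla S|\,|\nabla T|\,\L^n\to\kappa'\,|\nabla x|\,|\nabla y|\,\mu_h.
\]
Moreover, $\mu_h\to\L^n$ weakly as $h\to0$. Weak convergence of nonnegative Radon
measures is metrizable, so we conclude by taking $h=\kappa=1/k$ and
$\delta=\delta_k$ small enough.
\end{proof}

\begin{rem}
The lemma is false in $\R^2$. There $|\nabla S_k||\nabla T_k|$ dominates the
Jacobian of $(T_k,S_k)$, and the degree of this map prevents it from tending to zero.
\end{rem}

Next we pass from linear functions to smooth ones.

\begin{lemma}\label{lem:smooth}
Let $W\subset\G$ be open and bounded. Let $v,\xi\in C^\infty(\G)$ with
$\spt(\nabla v)\subset W$, let $\omega\geq0$ be a continuous function on $\G$, and
let $\eps>0$. Then there are $\tilde v,\tilde\xi\in C^\infty(\G)$, equal to
$v,\xi$ outside a compact subset of $W$, such that:
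\begin{itemize}
\item[$\rm i)$] $|\tilde\xi-\xi|\leq\eps$ and $\int|\nabla\tilde\xi-\nabla\xi|\leq\eps$.
\item[$\rm ii)$] $\int\omega\,|\nabla\tilde v|\leq\int\omega\,|\nabla v|+\eps$.
\item[$\rm iii)$] $\int|\nabla\tilde\xi|\,|\nabla\tilde v|\leq\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A$ be an upper bound for $|\nabla v|$, $|\nabla\xi|$ and $\omega$ on $W$,
and let $t\in(0,1)$. Choose finitely many disjoint open cubes $W_j\subset W$ and
functions $\chi_j\in C_c^\infty(W_j)$ with values in $[0,1]$ such that
$\chi\coloneqq\sum_j\chi_j$ satisfies $\int_W(1-\chi)\leq t$. If the cubes are
small enough, there are horizontal linear functions $x_j,y_j$ with
\[
|\nabla\xi-\nabla x_j|\leq t,\qquad|\nabla v-\nabla y_j|\leq t\quad\text{ on }W_j.
\]
Since $m\geq2$, we can take $x_j$ and $y_j$ linearly independent. Let
$S_{j,k},T_{j,k}$ be given by Lemma \ref{lem:pair} for this pair, and define
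\[
v_k\coloneqq v+\sum_j\chi_j\,(S_{j,k}-y_j),\qquad
\xi_k\coloneqq\xi+\sum_j\chi_j\,(T_{j,k}-x_j).
\]
For large $k$, the function $\xi_k$ satisfies i).

Set $e\coloneqq A(1-\chi)+t$, so that $e\leq A+1$ and
$\int_We\leq(A+\L^n(W))\,t$. On $W$ we have
\[
|\nabla v_k|\leq\sum_j\chi_j|\nabla S_{j,k}|+e+o(1),\qquad
|\nabla\xi_k|\leq\sum_j\chi_j|\nabla T_{j,k}|+e+o(1),
\]
where the terms $o(1)$ tend to zero uniformly as $k\to\infty$. Outside $W$ we
have $\nabla v_k=0$. The functions $\chi_j$ have disjoint supports, so Lemma
\ref{lem:pair} gives
\[
\begin{split}
\limsup_{k\to\infty}\int\omega\,|\nabla v_k|
&\leq\sum_j\int\omega\,\chi_j|\nabla y_j|+\int_W\omega\,e
\leq\int\omega\,|\nabla v|+2A\int_We,\\
\limsup_{k\to\infty}\int|\nabla\xi_k|\,|\nabla v_k|
&\leq\sum_j\int e\,\chi_j\big(|\nabla x_j|+|\nabla y_j|\big)+\int_We^2
\leq3(A+1)\int_We.
\end{split}
\]
It remains to choose $t$ small and then $k$ large.
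\end{proof}

\begin{proposition}\label{prop:all}
Let $W\subset\G$ be open and bounded, let $v_0\in C^\infty(\G)$ satisfy
$\spt(\nabla v_0)\subset W$, and let $\eps>0$. Then there are
$v,\varphi_1,\dots,\varphi_n\in C^\infty(\G)$ such that $v=v_0$ outside a compact
subset of $W$ and, for every $i=1,\dots,n$,
\[
|\varphi_i-\xi_i|\leq\eps,\qquad
\int_W|\nabla\varphi_i-\nabla\xi_i|\leq\eps,\qquad
\int|\nabla\varphi_i|\,|\nabla v|\leq\eps.
\]
\end{proposition}
\begin{proof}
For $i=1,\dots,n$ in turn, apply Lemma \ref{lem:smooth} to $v_{i-1}$ and $\xi_i$,
with $\omega=\sum_{l<i}|\nabla\varphi_l|$ and with $\eps/(2n)$ in place of
$\eps$. Call the resulting functions $v_i$ and $\varphi_i$. Items ii) and iii) of
that lemma give
\[
\sum_{l\leq i}\int|\nabla\varphi_l|\,|\nabla v_i|
\leq\sum_{l<i}\int|\nabla\varphi_l|\,|\nabla v_{i-1}|+\frac\eps n.
\]
Hence we can take $v\coloneqq v_n$.
\end{proof}

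We are ready to construct the barriers. We cut a thin shell into small pieces
along hypersurfaces that zigzag as $v$ increases. Proposition \ref{prop:all}
ensures that the zigzags add little area.

\begin{theorem}[Fine barriers]\label{thm:barrier}
There is a constant $C_0$, depending only on $\G$, such that for all $L,\eta>0$
there exists an $\eta$-fine $L$-barrier $F$ with $\H^{Q-1}(F)\leq C_0$.
\end{theorem}
\begin{proof}
\step{1} Choose $h>0$ so small that a subset of $\overline B(0,2)$ has diameter
at most $\eta$ whenever each coordinate $\xi_i$ oscillates on it by at most $2h$.
Then choose $1<r_1<r_2<2$ so close to each other that the sets
\[
W\coloneqq\{r_1<d(0,\cdot)<r_2\},\qquad K\coloneqq\{r_1\leq d(0,\cdot)\leq r_2\}
\]
satisfy $\int_W|\nabla\xi_i|\leq h$ for every $i$. By \eqref{eq:sphere} we have
$\H^{Q-1}(K\setminus W)\leq C$, and in particular $\L^n(K\setminus W)=0$.

Let $v_0$ be a smooth function that equals $0$ near $\overline B(0,r_1)$ and $3L$
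near $\G\setminus B(0,r_2)$. Apply Proposition \ref{prop:all} with $\eps=h/4$. The
resulting functions satisfy $\int_K|\nabla\varphi_i|(2+|\nabla v|)\leq5h$. If
$\eps'>0$ is small enough, then the smooth positive functions
$a_i\coloneqq(|\nabla\varphi_i|^2+\eps')^{1/2}$ satisfy
\begin{equation}\label{eq:a}
\int_Ka_i\,\big(2+|\nabla v|\big)\leq6h.
\end{equation}
Fix $t>0$ such that $t\,a_i\leq h/4$ and $t\,|\nabla a_i|\leq a_i$ on $K$ for
every $i$, and define
\[
\psi_i\coloneqq\varphi_i+a_i\,\dist(v,t\Z).
\]
For every $q\in K$ we then have
\begin{equation}\label{eq:psi}
|\psi_i(q)-\xi_i(q)|\leq h/2,\qquad
\lim_{r\to0}\Lip(\psi_i|_{B(q,r)})\leq a_i(q)\big(2+|\nabla v(q)|\big).
\end{equation}
\step{2} For $c\in[0,h]^n$ consider the closed set
\[
A_c\coloneqq(\G\setminus W)\cup\bigcup_{i=1}^n\big\{q\in K\,:\,\psi_i(q)\in c_i+h\Z\big\}.
\]
We claim that every rectifiable curve $\gamma$ in $A_c$, parametrized by arc
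length, satisfies
\begin{equation}\label{eq:slow}
|(v\circ\gamma)'|\leq2\quad\text{ almost everywhere.}
\end{equation}
At the times when $\gamma\notin W$ this is clear, because $\nabla v=0$ outside
$W$. The derivative of a Lipschitz function vanishes almost everywhere on each of
its level sets. Hence at almost every remaining time there is an index $i$ with
$(\psi_i\circ\gamma)'=0$. For the same reason, the derivative of
$\dist(v\circ\gamma,t\Z)$ has the same modulus as $(v\circ\gamma)'$ almost
everywhere. At almost every such time we thus obtain
\[
a_i(\gamma)\,|(v\circ\gamma)'|\leq|\nabla\varphi_i|(\gamma)+t\,|\nabla a_i|(\gamma)
\leq2a_i(\gamma),
\]
which proves \eqref{eq:slow}. As $v$ equals $0$ on $\overline B(0,1)$ and $3L$
outside $B(0,2)$, it follows that
\begin{equation}\label{eq:long}
\text{every curve in }A_c\text{ from }\overline B(0,1)\text{ to }
\G\setminus B(0,2)\text{ has length at least }3L/2.
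\end{equation}
\step{3} For $\tau\in(0,h/2)$ define
\[
K_{c,\tau}\coloneqq\big\{q\in K\,:\,\dist(\psi_i(q),c_i+h\Z)\geq\tau
\text{ for every }i=1,\dots,n\big\}.
\]
We claim that there is $\tau$ such that $K_{c,\tau}$ is an $L$-barrier for every
$c\in[0,h]^n$. Otherwise we could find $\tau_k\to0$, points $c^k\in[0,h]^n$ and
$L$-Lipschitz curves $\gamma_k\colon[0,1]\to\G\setminus K_{c^k,\tau_k}$ from
$\overline B(0,1)$ to $\G\setminus B(0,2)$. Along a subsequence, $c^k\to c$ and
$\gamma_k$ converges uniformly to an $L$-Lipschitz curve $\gamma$ joining the
same two sets. If $\gamma(s)\in W$, then $\gamma_k(s)\in K$ for large $k$, so
that $\min_i\dist(\psi_i(\gamma_k(s)),c_i^k+h\Z)<\tau_k$. In the limit we get
$\gamma(s)\in A_c$. Thus $\gamma$ lies in $A_c$, in contradiction with
\eqref{eq:long}.

Fix such a $\tau$. The set $K_{c,\tau}$ is the union of finitely many pairwise
disjoint compact sets, on each of which every $\psi_i$ oscillates by less than
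$h$. By \eqref{eq:psi} and the choice of $h$, it is $\eta$-fine. A curve that
starts outside $K_{c,\tau}$ and meets this set must meet its boundary. Therefore
$F_c\coloneqq\partial K_{c,\tau}$ is an $\eta$-fine $L$-barrier for every $c$.\\
\step{4} It remains to select $c$. Let $M_i$ be the function given by Lemma
\ref{lem:coarea} for $\psi_i$ and $K$. By \eqref{eq:a} and \eqref{eq:psi} we have
$\int_\R M_i\leq Ch$. Hence we can choose $c_i\in[0,h]$ with
\[
\sum_{j\in\Z}\big(M_i(c_i+jh+\tau)+M_i(c_i+jh-\tau)\big)\leq\frac2h\int_\R M_i\leq C.
\]
The set $F_c$ is contained in the union of $K\setminus W$ and of the level sets
$K\cap\psi_i^{-1}(c_i+jh\pm\tau)$. Thus $\H^{Q-1}(F_c)\leq C$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}
We prove item i) of Theorem \ref{thm:main} in Steps 1--4 and item ii) in Steps 5
and 6.
\medskip

\noindent\step{1} Let $\G$, $U$ and $E$ be as in item i), and set
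$\Omega\coloneqq U\setminus E$. Fix $p\in\Omega$ and $R>0$. The function
\[
u\coloneqq\min\{d_\Omega(p,\cdot),R\}
\]
is bounded and locally $1$-Lipschitz in $\Omega$. Let $g=(g_1,\dots,g_m)$ be its
gradient in $\Omega$, so that $|g|\leq1$ by Lemma \ref{lem:lip}. Since
$\L^n(E)=0$, we may regard $u$ and $g$ as bounded functions on $U$. Consider the
distributions
\[
J_i\coloneqq X_iu-g_i\quad\text{ on }U,\qquad i=1,\dots,m.
\]
We apply Lemma \ref{lem:div} to the field whose $i$-th component is $u$ and whose
other components vanish. It shows that $J_i$ is a Radon measure supported in $E$.
Our aim is to prove that all the $J_i$ are zero.\\
\step{2} As $\G$ is not free in degree two, there is a nonzero skew-symmetric
matrix $(\alpha_{ij})$ with $\sum_{i,j}\alpha_{ij}[X_i,X_j]=0$. By skew-symmetry,
this means that
\begin{equation}\label{eq:relation}
\sum_{i,j=1}^m\alpha_{ij}X_iX_j=0
\end{equation}
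as an operator on distributions. Define
\[
F_i\coloneqq\sum_j\alpha_{ij}\,g_j,\qquad T_i\coloneqq\sum_j\alpha_{ij}\,J_j.
\]
Applying \eqref{eq:relation} to $u$, we get $\dive F+\dive\,T=0$ in $U$. In
particular, the bounded field $F$ satisfies $\dive F=0$ in $\Omega$. By Lemma
\ref{lem:div}, $\dive F$ is a Radon measure on $U$, and hence so is $\dive\,T$.
But $T$ is supported in $E$, which contains no nonconstant rectifiable curve.
Lemma \ref{lem:curve} therefore gives $T=0$.

Choose a nonzero row of $(\alpha_{ij})$ and normalize it to a unit vector
$a\in\R^m$. Then $\sum_ja_jJ_j=0$, so the vector field $X\coloneqq\sum_ja_jX_j$
satisfies
\begin{equation}\label{eq:X}
Xu=a\cdot g\quad\text{ in the whole of }U.
\end{equation}
\step{3} We claim that for every $q\in U$ and $\eps>0$ there are an open
neighbourhood $V\subset U$ of $q$ and a constant $c$ such that
\begin{equation}\label{eq:osc}
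|u-c|\leq\eps\quad\text{ almost everywhere in }V.
\end{equation}
The flow $\Phi_s(q')\coloneqq q'\exp(sX)$ of $X$ preserves $\L^n$. Choose
$t_0\in(0,\eps/2)$ and an open neighbourhood $V$ of $q$ such that
$\Phi_s(V)\subset U$ for every $s\in[0,t_0]$. For $\varphi\in C_c^\infty(V)$ and
such $s$, \eqref{eq:X} gives
\[
\bigg|\frac{\rm d}{{\rm d}s}\int(u\circ\Phi_s)\,\varphi\bigg|
=\bigg|\int(a\cdot g)\,(\varphi\circ\Phi_{-s})\bigg|\leq\int|\varphi|.
\]
Thus $|u\circ\Phi_s-u|\leq s$ almost everywhere in $V$. The curve
$[0,t_0]\ni s\mapsto\Phi_s(q)$ is nonconstant and rectifiable, so
$\Phi_s(q)\in\Omega$ for some $s\in[0,t_0]$. Since $u$ is continuous near
$\Phi_s(q)$, after shrinking $V$ we obtain \eqref{eq:osc} with
$c\coloneqq u(\Phi_s(q))$.\\
\step{4} The distribution $J_i$ does not change if we subtract a constant from
$u$. So \eqref{eq:osc} and Lemma \ref{lem:div}, applied in $V$, give
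$|J_i|\leq C\eps\,\H^{Q-1}|_E$ on $V$. Countably many such sets $V$ cover $U$,
hence the same inequality between measures holds on $U$. Letting $\eps\to0$ we
conclude that $J_i=0$ for every $i$.

Consequently $|\nabla u|\leq1$ in $U$ in the sense of distributions. By Lemma
\ref{lem:lip}, $u$ agrees almost everywhere with a locally $1$-Lipschitz function
on $U$, and by continuity the two functions coincide on $\Omega$. Therefore
\[
\min\{d_\Omega(p,q),R\}=u(q)-u(p)\leq d_U(p,q)\quad\text{ for every }q\in\Omega.
\]
Letting $R\to\infty$ we get $d_\Omega\leq d_U$ on $\Omega$. The opposite
inequality is trivial, so item i) is proved.\\
\step{5} Assume from now on that $\G$ is free in degree two, and fix $L>0$. Let
$F$ be an $L$-barrier with $\H^{Q-1}(F)<\infty$, let $O$ be an open set with
$F\subset O\subset B(0,2)\setminus\overline B(0,1)$, and let $\eps>0$. We claim that
\begin{equation}\label{eq:refine}
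\text{there is an }\eps\text{-fine }L\text{-barrier }F'\subset O\text{ with }
\H^{Q-1}(F')\leq\H^{Q-1}(F)+\eps.
\end{equation}
Only countably many coordinate hyperplanes $\{\xi_i=c\}$ meet $F$ in a set of
positive $\H^{Q-1}$-measure. Avoiding these, choose finitely many coordinate
hyperplanes that divide $\overline B(0,2)$ into cells of diameter at most
$\eps/2$. Let $Z$ be the intersection of $F$ with their union. The compact set $Z$ is
$\H^{Q-1}$-null, so it is covered by balls $B(p_1,r_1),\dots,B(p_N,r_N)$ with
\[
B(p_j,2r_j)\subset O,\qquad C_0\sum_{j=1}^Nr_j^{Q-1}\leq\eps,
\]
where $C_0$ is the constant of Theorem \ref{thm:barrier}. The compact set
$F_0\coloneqq F\setminus\bigcup_jB(p_j,r_j)$ misses the hyperplanes, so it is
$\eps/2$-fine.

For $j=1,\dots,N$, take an $(L/r_j)$-barrier from Theorem \ref{thm:barrier},
dilate it by $r_j$ and translate it on the left by $p_j$. This gives a set
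$F_j\subset B(p_j,2r_j)$ with $\H^{Q-1}(F_j)\leq C_0r_j^{Q-1}$, and we can make
it as fine as we wish. Choosing $F_1,\dots,F_N$ one after the other and using
Lemma \ref{lem:fine} each time, we can arrange that
$F'\coloneqq F_0\cup\dots\cup F_N$ is $\eps$-fine. Clearly $F'\subset O$, and
$F'$ satisfies the required measure bound.

Let $\gamma$ be a curve of length at most $L$ from $\overline B(0,1)$ to
$\G\setminus B(0,2)$. It meets $F$. If it does not meet $F_0$, then it meets some
ball $B(p_j,r_j)$. Since it starts outside $B(p_j,2r_j)$, it then meets $F_j$.
Hence $F'$ is an $L$-barrier and \eqref{eq:refine} is proved.\\
\step{6} Set $O_0\coloneqq B(0,2)\setminus\overline B(0,1)$. We construct
$L$-barriers $G_k$ and open sets $O_k$, $k\geq1$, with the following properties:
\begin{itemize}
\item[$\rm a)$] $G_k$ is $2^{-k}$-fine and $\H^{Q-1}(G_k)\leq C_0+1-2^{-k}$.
\item[$\rm b)$] $G_k\subset O_k$ and $\overline O_k\subset O_{k-1}$.
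\item[$\rm c)$] $\overline O_k$ is $2^{1-k}$-fine and
$\H^{Q-1}_{1/k}(\overline O_k)\leq C_0+2$.
\end{itemize}
The set $G_1$ is provided by Theorem \ref{thm:barrier}. Suppose that
$G_k\subset O_{k-1}$ satisfies a). Being compact, it has a finite cover by open
sets of diameter at most $1/k$ whose contribution to $\H^{Q-1}_{1/k}$ is at most
$C_0+2$. By this and Lemma \ref{lem:fine}, every sufficiently small neighbourhood
$O_k$ of $G_k$ satisfies b) and c). We then obtain $G_{k+1}\subset O_k$ from
\eqref{eq:refine} with $\eps=2^{-k-1}$.

Define $E\coloneqq\bigcap_k\overline O_k$. This is a compact subset of $O_0$. By
c), it is totally disconnected and $\H^{Q-1}(E)\leq C_0+2$. A curve of length at
most $L$ from $\overline B(0,1)$ to $\G\setminus B(0,2)$ meets every $G_k$, and
thus every one of the nested compact sets $\overline O_k$. Therefore it meets
$E$. The proof of Theorem \ref{thm:main} is complete.\qed

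\begin{proof}[Proof of Theorem \ref{thm:equiv}]
A totally disconnected set contains no nonconstant curve, so a) implies b) by
item i) of Theorem \ref{thm:main}. Clearly b) implies c).

Assume c) and let $p\in E$. Since $E$ has empty interior, there are points
$q_k\notin E$ with $d(q_k,p)\leq2^{-k}$. By quasiconvexity, consecutive points
can be joined outside $E$ by curves of summable lengths. Their concatenation,
followed by the point $p$, is the curve required in d).

Finally, suppose that a) fails. For $k\geq1$ let $E_k$ be the set given by item
ii) of Theorem \ref{thm:main} with $L=k2^k$, and define
\[
E\coloneqq\{0\}\cup\bigcup_{k=1}^\infty D_{2^{-k}}(E_k).
\]
This set is compact and $\H^{Q-1}(E)\leq C\sum_k2^{-k(Q-1)}<\infty$. It misses
the spheres of radius $2^{-k}$ centred at the origin, so it is totally
disconnected. Let $\gamma\colon[0,1]\to\G$ be a curve with $\gamma(1)=0$ and
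$\gamma([0,1))\cap E=\emptyset$. For every large $k$, it joins
$\G\setminus B(0,2^{1-k})$ to $\overline B(0,2^{-k})$ without meeting
$D_{2^{-k}}(E_k)$, whence $\ell(\gamma)>k$. Thus $\gamma$ is not rectifiable and
d) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLU}
A.~Bonfiglioli, E.~Lanconelli, and F.~Uguzzoni,
\emph{Stratified Lie groups and potential theory for their sub-Laplacians},
Springer, Berlin, 2007.

\bibitem{GN}
N.~Garofalo and D.-M.~Nhieu,
\emph{Lipschitz continuity, global smooth approximations and extension theorems
for Sobolev functions in Carnot--Carath\'eodory spaces},
J. Anal. Math. \textbf{74} (1998), 67--97.

\bibitem{Gromov}
M.~Gromov, \emph{Partial differential relations}, Springer, Berlin, 1986.

\bibitem{HH}
H.~Hakobyan and D.~A.~Herron, \emph{Euclidean quasiconvexity},
Ann. Acad. Sci. Fenn. Math. \textbf{33} (2008), 205--230.

\bibitem{HLT}
D.~A.~Herron, A.~Lukyanenko, and J.~T.~Tyson,
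\emph{Quasiconvexity in the Heisenberg group},
Geom. Dedicata \textbf{192} (2018), 157--170.

\bibitem{HW}
W.~Hurewicz and H.~Wallman, \emph{Dimension theory},
Princeton University Press, Princeton, 1941.

\bibitem{KKR}
S.~Kalmykov, L.~V.~Kovalev, and T.~Rajala,
\emph{Removable sets for intrinsic metric and for holomorphic functions},
J. Anal. Math. \textbf{139} (2019), 751--772.

\bibitem{LPR}
D.~Lu\v{c}i\'c, E.~Pasqualetto, and T.~Rajala,
\emph{Sharp estimate on the inner distance in planar domains},
Ark. Mat. \textbf{58} (2020), 133--159.

\bibitem{Smirnov}
S.~K.~Smirnov,
\emph{Decomposition of solenoidal vector charges into elementary solenoids, and
the structure of normal one-dimensional flows},
St. Petersburg Math. J. \textbf{5} (1994), 841--867.

\bibitem{Williams}
M.~Williams, \emph{Metric currents, differentiable structures, and Carnot groups},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 259--302.

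\end{thebibliography}

\end{document}
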